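\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Wd}{\mathrm{Weld}}
\newcommand{\Md}{\mathcal{M}^{\mathrm{disk}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
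\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title{A short proof of the conformal welding of\\ a quantum triangle and a quantum disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang, Sun and Yu proved that welding a two-pointed quantum disk to a quantum triangle produces a quantum
triangle, decorated by an independent SLE with three force points weighted by a conformal derivative.
We give a shorter proof, valid for all positive weights. We first show that the conformal derivative
can be traded for an auxiliary force point. This gives a commutation relation for the weighted curves
directly from imaginary geometry. The theorem then follows from the welding of two-pointed disks by
adding one auxiliary disk to the triangle and by cutting one out of it. Thick and thin vertices are
treated together.
\end{abstract}

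\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When two Liouville quantum gravity (LQG) surfaces are glued according to boundary length, the seam is
often a Schramm-Loewner evolution (SLE) independent of the glued surface. This was discovered for
quantum wedges in~\cite{She16,DMS21} and carried over to two-pointed quantum disks in~\cite{AHS23}.
Such a disk has the same weight at both marked points. Ang, Sun and Yu~\cite{ASY22} introduced quantum
triangles, whose three weights are arbitrary, and proved a welding theorem in which the weights at
the two ends of the seam may differ. The purpose of this paper is to give a simpler proof of their
theorem.

We state the theorem in Section~\ref{subsec:statement}, outline the proof in
Section~\ref{subsec:outline}, and compare it with earlier work in Section~\ref{subsec:related}.

\subsection{The welding theorem}\label{subsec:statement}

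Throughout, $\gamma\in(0,2)$, $\kappa=\gamma^2$ and $Q=\frac\gamma2+\frac2\gamma$. We write $\Md_2(W)$
for the law of the two-pointed quantum disk of weight $W$, and $\QT(W_1,W_2,W_3)$ for that of the
quantum triangle. These are $\sigma$-finite measures, defined in Section~\ref{subsec:surfaces}.
A triangle has a simply connected \emph{core}, which we embed in $\bbH$ with its marked points $1,2,3$
at $\infty,0,1$ respectively. If $W_i<\frac{\gamma^2}2$, a chain of beads called the $i$th \emph{arm}
joins the $i$th marked point of the core to vertex $i$. The boundary arc between vertices $i$ and $j$
is called side $ij$.

Disintegrate $\Md_2(W)=\int_0^\infty\Md_2(W;\ell)\,d\ell$ over the quantum length of one boundary arc.
Given a measure $\cN$ on three-pointed surfaces, sample a surface from $\cN$, let $\ell$ be the length
of its side $ij$, and conformally weld a sample from $\Md_2(W;\ell)$ to that side. We denote the law of
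the resulting curve-decorated surface by $\Wd^W_{ij}\,\cN$.

Let $\SLE_\kappa(\rho_-;\rho_+,\rho_1)$ be chordal SLE in $\bbH$ from $0$ to $\infty$ with force
points $0^-;0^+,1$. For a simple curve $\eta$ from $0$ to $\infty$ that avoids $1$, let $D_\eta$ be the
component of $\bbH\setminus\eta$ adjacent to $1$. Let $\psi_\eta:D_\eta\to\bbH$ be the conformal map
that fixes $1$ and takes the first and last points of $\partial D_\eta$ visited by $\eta$ to $0$ and
$\infty$. Put
\begin{equation}\label{eq:m}
\begin{gathered}
\sm(W;W_1,W_2,W_3)(d\eta)=\psi_\eta'(1)^\alpha\,\SLE_\kappa(W-2;W_2-2,W_1-W_2)(d\eta),\\
\alpha=\frac{(W_3+W_2-W_1-2)(W_3+W_1+2-W_2-\kappa)}{4\kappa}.
\end{gathered}
\end{equation}
To \emph{draw a curve from} $\sm=\sm(W;W_1,W_2,W_3)$ in a surface made of a core and arms means the
following. We sample a curve from $\sm$ in the core and an independent $\SLE_\kappa(W-2;W_i-2)$ in each
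bead of the $i$th arm for $i=1,2$. We then concatenate them into a curve from vertex $2$ to vertex $1$.
If the surface is sampled from $\cN$, the law of the decorated surface is denoted by $\cN\otimes\sm$.

\begin{theorem}[Ang, Sun and Yu]\label{thm:main}
Let $W,W_1,W_2>0$. There is a constant $c=c_{W,W_1,W_2}\in(0,\infty)$ such that for every $W_3>0$,
\begin{equation}\label{eq:main}
\QT(W+W_1,W+W_2,W_3)\otimes\sm(W;W_1,W_2,W_3)=c\,\Wd^W_{12}\,\QT(W_1,W_2,W_3).
\end{equation}
\end{theorem}

This is~\cite[Theorem 1.2]{ASY22}, where $\sm$ is written as
$\widetilde{\SLE}_\kappa(W-2;W_2-2,W_1-W_2;\alpha)$. If $W_1+2=W_2+W_3$ then $\alpha=0$, and we
get~\cite[Theorem 1.1]{ASY22}.

\subsection{Outline of the proof}\label{subsec:outline}

The weight $W_3$ can be changed by a local operation on the field. Hence the case $W_1=W_2$ follows
from the welding of two-pointed disks (Section~\ref{sec:equal}).

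Now let $a=b+U>b$ and take a triangle with weights $(b,a,b)$. Weld a disk of weight $U$ to side $13$,
which gives weights $(a,a,a)$, and then weld a disk of weight $W$ to side $12$. Each of these weldings
has equal weights at its two ends, so the outcome is known. In the opposite order, the first welding
has $(W_1,W_2)=(b,b+U)$ and the second has $(W_1,W_2)=(b+W,b)$. Thus one configuration contains both
of the remaining cases.

The commutation relation of Section~\ref{sec:sle} lets us read this configuration in the opposite
order. For $W_1<W_2$ it gives the law of the interface, its independence from the field, and a Markov
property of the field at vertex $2$. Cutting a disk of weight $U$ out of a triangle with weights
$(b,a,a)$ gives a Markov property at vertex $1$, and the one at vertex $3$ is automatic. These three
properties identify the field (Section~\ref{sec:restricted}). The other cases follow by cancellation
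(Section~\ref{sec:full}).

\subsection{Related work}\label{subsec:related}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{ASY22}, on which
later welding results such as~\cite{SY23,AY24} build. That proof collapses a bead of a thin disk, using
exact formulas for boundary lengths and SLE moments. It then enlarges the range of weights by several
inductions and a thick-thin duality argument. The interface is identified through the resampling
characterization of pairs of SLE curves and an extension of Zhan's reversibility theorem~\cite{Zha19}.
A further limit of welded surfaces handles the weight $\frac{\gamma^2}2$. None of these steps is needed
here. The main new step is the direct proof of the commutation relation,
Proposition~\ref{prop:commute}, which in~\cite[Section 7.3]{ASY22} is a consequence of
Theorem~\ref{thm:main}.

Our inputs, all of which~\cite{ASY22} also uses, are the welding of two-pointed disks~\cite{AHS23},
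their description by Liouville fields~\cite{AHS24}, and the coupling of two flow lines~\cite{MS16}.
Beyond these we use standard facts on Brownian motion, Gaussian fields and SLE martingales.

We use no result of~\cite{ASY22}, but we do borrow ideas from it: comparing different orders of
welding, characterizing the Liouville field by three resampling properties, treating the weight
$\frac{\gamma^2}2$ through Williams' decomposition, and the argument for Lemmas~\ref{lem:nested}
and~\ref{lem:smallW}. Changing an insertion away from the interface is an idea
of~\cite[Proposition 4.5]{AHS24}. The martingale in Lemma~\ref{lem:trade} is due to Schramm and
Wilson~\cite{SW05}. Related densities built from uniformizing maps appear in~\cite{Zha19,Yu22}, and
\cite{ASY22,Yu22} combine such densities with flow line couplings by the chain rule.

\section{Quantum triangles and local operations on the field}\label{sec:pre}

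In Section~\ref{subsec:kernels} we introduce kernels that change one insertion of a Liouville field.
In Section~\ref{subsec:surfaces} we define the surfaces and state the welding result that we assume.
In Section~\ref{subsec:unique} we characterize the Liouville field by resampling.

We use probabilistic language for $\sigma$-finite measures, and $\propto$ means equality up to a
constant in $(0,\infty)$. Kernels act on measures from the right and on functions from the left, so
$KK'$ means that $K$ is applied first.

\subsection{Liouville fields and their insertions}\label{subsec:kernels}

A quantum surface is a domain with a field $\phi$, modulo the coordinate changes
$\psi\bullet\phi=\phi\circ\psi^{-1}+Q\log|(\psi^{-1})'|$. Its quantum boundary length measure is
$\nu_\phi$. Let $h$ be the free boundary Gaussian free field (GFF) on $\bbH$ with mean zero on the unit
semicircle. For real $\beta_1,\beta_2,\beta_3$ with sum $\bar\beta$, let
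$\LF^{\beta_1,\beta_2,\beta_3}$ be the law of
\[
h(z)+(\bar\beta-2Q)\log\max(|z|,1)-\beta_2\log|z|-\beta_3\log|z-1|+\mathbf c,
\qquad \mathbf c\sim e^{(\bar\beta/2-Q)c}\,dc .
\]
This is the Liouville field with insertions $\beta_1,\beta_2,\beta_3$ at $\infty,0,1$. Set
$\Delta_\beta=\frac\beta2(Q-\frac\beta2)$. We recall three standard facts~\cite[Section 2]{AHS24}.
\begin{itemize}
\item Liouville fields are M\"obius covariant. In particular, a conformal or anticonformal
automorphism of $\bbH$ that permutes $\infty,0,1$ just permutes the insertions.
\item Adding an insertion $\beta$ at $x\in\bbR$ amounts to weighting by
$\eps^{\beta^2/4}e^{\beta\phi_\eps(x)/2}$ and letting $\eps\to0$, where $\phi_\eps$ is the semicircle
average.
\item Sampling $x$ from $\nu_\phi$ amounts to sampling $x$ from Lebesgue measure and adding an
insertion $\gamma$ at $x$.
\end{itemize}

The weight $\frac{\gamma^2}2$ requires one more kind of insertion, denoted by $Q^-$. In numerical
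expressions $Q^-$ stands for $Q$. All Brownian motions and Bessel processes in this section have
quadratic variation $2\,dt$. For real $\beta$, let $M^\beta$ be the law of Brownian motion
$(X_t)_{t\ge0}$ from $0$ with drift $\beta-Q$. For $a>0$, let $P_a$ be the law of the process that is a
Brownian motion from $0$ until it hits $a$, and then continues as $a$ minus an independent
three-dimensional Bessel process from $0$. Put $M^{Q^-}=\int_0^\infty P_a\,da$. Williams' path
decompositions~\cite{Wil74} give the following, where $S=\sup_tX_t$.
\begin{itemize}
\item[(W1)] The restriction of $M^{Q^-}$ to $\{S<A\}$ is $A$ times the law of $A-R$, where $R$ is a
three-dimensional Bessel process from $A$. Its marginal on the time interval $[0,t]$ therefore has
density $(A-X_t)1_{\max_{[0,t]}X<A}$ with respect to $M^Q$.
\item[(W2)] Under $\eps^{-1}M^{Q-\eps}$ the law of $S$ is $e^{-\eps a}\,da$. Given $S=a$, the process
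is a Brownian motion with drift $+\eps$ until it hits $a$.
\end{itemize}

We extend fields to the lower half plane by reflection. A \emph{patch} at $x\in\{\infty,0,1\}$ is a
smooth Jordan domain $B\ni x$ in the Riemann sphere, symmetric about $\bbR$, whose closure contains
neither of the other two points. A GFF has a trace on $\partial B$, namely the distribution on
$\partial B$ obtained as the limit of its mollifications. So do the fields below, since near
$\partial B$ they are locally conformal images of variants of the GFF. We write $\fh_B$ for the harmonic
extension to $B$ of the trace of $\phi$.

Suppose $x\neq\infty$. Let $f_B:B\to\bbD$ be the conformal map with $f_B(x)=0$ and $f_B'(x)>0$, and set
\[
r_B=1/f_B'(x),\qquad v_B^\beta=r_B^{\beta^2/4}e^{\beta\fh_B(x)/2}.
\]
Take a GFF on $\bbD\cap\bbH$ that is zero on the semicircle and free on $(-1,1)$. Let $h^{\rm lat}$ be
its lateral part, obtained by subtracting its averages on semicircles around $0$. For
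$\beta\in\bbR\cup\{Q^-\}$, let $\Pi^\beta$ be the law of
\[
h^{\rm lat}(z)+X_{-\log|z|}-Q\log|z|,\qquad X\sim M^\beta\text{ independent of }h^{\rm lat}.
\]
For real $\beta$ this is the law of the same GFF minus $\beta\log|z|$. Let $w_\beta=1$ for real
$\beta$, and fix a function $w_{Q^-}\geq 0$ with $\Pi^{Q^-}[w_{Q^-}]=1$.

\begin{definition}\label{def:K}
For $\beta,\beta'\in\bbR\cup\{Q^-\}$, the kernel $K_B^{\beta,\beta'}$ acts on a field $\phi$ in two
steps. It first weights by $w_\beta((\phi-\fh_B)\circ f_B^{-1})\,v_B^{\beta'}/v_B^\beta$. It then
replaces $\phi|_B$ by $\fh_B+g\circ f_B$, where $g$ is sampled from $\Pi^{\beta'}$. For patches at
$\infty$ we conjugate by the coordinate change $z\mapsto-1/z$. For real $\beta$ we call the Markov
kernel $K_B^{\beta,\beta}$ \emph{resampling in $B$ with insertion $\beta$}.
\end{definition}

By definition $K_B^{\beta,\beta'}K_B^{\beta',\beta''}=K_B^{\beta,\beta''}$, and kernels on patches with
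disjoint closures commute. Suppose $\psi$ is conformal near $\overline B$ and is real and increasing on
$B\cap\bbR$. Passing from $\phi$ to $\psi\bullet\phi$ multiplies $r_B$ by $\psi'(x)$ and subtracts
$Q\log\psi'(x)$ from $\fh_B(x)$. So it multiplies $v_B^\beta$ by $\psi'(x)^{-\Delta_\beta}$, and
\begin{equation}\label{eq:cov}
\text{applying }K^{\beta,\beta'}_{\psi(B)}\text{ to }\psi\bullet\phi
\text{ is the same as applying }\psi'(x)^{\Delta_\beta-\Delta_{\beta'}}K_B^{\beta,\beta'}\text{ to }\phi .
\end{equation}

\begin{lemma}\label{lem:tower}
Let $B,B'$ be patches at $x$ with $\overline{B'}\subset B$. Then $K_B^{0,0}K_{B'}^{0,\beta}=K_B^{0,\beta}$
for all $\beta\in\bbR\cup\{Q^-\}$.
\end{lemma}

\begin{proof}
We may assume $x\ne\infty$. After applying $K_B^{0,0}$, the variable $\fh_{B'}(x)-\fh_B(x)$ is a centered
Gaussian of variance $2\log(r_B/r_{B'})$. Its covariance with the field is $2\log|f_{B'}/f_B|$ in $B'$
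and $-2\log|f_B|$ in $B\setminus B'$. For real $\beta$ the claim is thus the Cameron-Martin formula.

For $\beta=Q^-$, fix a compact interval $I\subset B'\cap\bbR$ with $x$ in its interior. Let
$G=Fe^{-\nu_\phi(I)}$, where $F\ge0$ is bounded and depends only on the field outside some neighborhood
of $x$. We claim that for each fixed $\phi$,
\begin{equation}\label{eq:limit}
\lim_{\eps\downarrow0}\eps^{-1}K_B^{0,Q-\eps}G(\phi)=K_B^{0,Q^-}G(\phi)<\infty,
\end{equation}
and likewise for $B'$. In the coordinate $t=-\log|f_B|$, quantum length on $I$ is comparable to
$e^{\gamma X_t/2}\mu(dt)$, where $\mu$ is the multiplicative chaos of the lateral part. For $t$ bounded
away from $0$ we have $\bbE[\mu(dt)]\le C\,dt$ and $\bbE[\mu([t,t+1])^{-1}]\le C$; see~\cite{RV14} for
the existence of negative moments.

Restrict $\eps^{-1}M^{Q-\eps}$ to $\{S<A\}$. Its marginal on $[0,t]$ has density
\[
e^{-\eps X_t/2-\eps^2t/4}\,\eps^{-1}\big(1-e^{-\eps(A-X_t)}\big)1_{\max_{[0,t]}X<A}
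\]
with respect to $M^Q$, and this converges in $L^1$ to the density in (W1). By the reflection principle,
the integral of $e^{\gamma X_t/2}$ against either density is at most $C_At^{-3/2}$, uniformly in
$\eps\le\gamma/2$. So the part of $\nu_\phi(I)$ that comes from large $t$ is uniformly small in $L^1$.
This proves~\eqref{eq:limit} with both sides restricted to $\{S<A\}$. It also shows that
$\nu_\phi(I)<\infty$ almost everywhere for the insertion $Q^-$.

Next condition on $S=a$. By (W2), outside an event of probability $Ce^{-a}$, the process stays above
$a/4$ for one unit of time after hitting $a/2$, and this time interval lies in the range corresponding
to $I$. Since $e^{-y}\le1/y$, the conditional expectation of $e^{-\nu_\phi(I)}$ is at most
$Ce^{-\gamma a/8}$. This bound is uniform in $\eps\le\gamma/2$ and also holds for $M^{Q^-}$. As $S$ has
density at most $1$, letting $A\to\infty$ gives~\eqref{eq:limit}.

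Finally, let $E_m=\{\sup_n nK_{B'}^{0,Q-1/n}e^{-\nu_\phi(I)}\le m\}$. These events depend only on the
field off $B'$, and they exhaust the space by~\eqref{eq:limit}. Apply the identity for $\beta=Q-1/n$ to
the function $n1_{E_m}G$. Let $n\to\infty$, using~\eqref{eq:limit} and bounded convergence, and then let
$m\to\infty$. We get $K_B^{0,0}K_{B'}^{0,Q^-}G=K_B^{0,Q^-}G$. The functions $F$ generate the
$\sigma$-algebra and $e^{-\nu_\phi(I)}>0$ almost everywhere, so the two kernels agree.
\end{proof}

The Liouville field with some insertions equal to $Q^-$ is defined by starting from insertions $Q$ and
applying $K_B^{Q,Q^-}$ on patches with disjoint closures. In other words, the radial Brownian motion near
each such point is replaced by a sample from $M^{Q^-}$. This is the definition
in~\cite[Section 2.5]{ASY22}, where particular patches are used.

\begin{lemma}\label{lem:LF}
This definition does not depend on the patches. For every patch $B$ at $1$ and all insertions in
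$\bbR\cup\{Q^-\}$ we have $\LF^{\beta_1,\beta_2,\beta}K_B^{\beta,\beta'}=\LF^{\beta_1,\beta_2,\beta'}$.
The analogous identities hold at $0$ and $\infty$.
\end{lemma}

\begin{proof}
First take real insertions. By scaling covariance we may normalize $h$ on a semicircle outside $B$. The
domain Markov property of the GFF then says that $\LF^{\beta_1,\beta_2,0}$ is invariant under
$K_B^{0,0}$. By Lemma~\ref{lem:tower}, $\LF^{\beta_1,\beta_2,0}K_B^{0,\beta}$ does not depend on $B$, for
any $\beta\in\bbR\cup\{Q^-\}$. For real $\beta$, taking $B$ to be a disk of radius $\eps\to0$ identifies
this measure as $\LF^{\beta_1,\beta_2,\beta}$. For $\beta=Q^-$ the same identification holds because
$K_B^{0,Q}K_B^{Q,Q^-}=K_B^{0,Q^-}$. Now compose with $K_B^{\beta,\beta'}$. Insertions $Q^-$ at the other
points may be produced one at a time on patches away from $\overline B$, and the kernels producing them
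commute with those on $B$.
\end{proof}

\subsection{Quantum disks, quantum triangles and welding}\label{subsec:surfaces}

Let $\beta(W)=Q-|W-\frac{\gamma^2}2|/\gamma$ for $W\neq\frac{\gamma^2}2$, and let
$\beta(\frac{\gamma^2}2)=Q^-$. Then $1-\Delta_{\beta(W)}=(W-2)(W+2-\kappa)/4\kappa$. Comparing
with~\eqref{eq:m}, we see that
\begin{equation}\label{eq:alpha}
\alpha+\Delta_{\beta(W_3)}\text{ does not depend on }W_3 .
\end{equation}

For $W\ge\frac{\gamma^2}2$, a sample from $\Md_2(W)$ is the strip $\cS=\bbR\times(0,\pi)$, marked at
$\pm\infty$, with the following field. Its lateral part is that of a free boundary GFF. Its average on
$\{t\}\times(0,\pi)$ is $\mathbf c+Y_t$, where $\mathbf c\sim\frac\gamma2e^{(\beta(W)-Q)c}dc$, and
$(Y_t)_{t\ge0}$, $(Y_{-t})_{t\ge0}$ are Brownian motions with drift $\beta(W)-Q$ conditioned to stay
negative. All these ingredients are independent. For $W<\frac{\gamma^2}2$, a sample from $\Md_2(W)$ is
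the chain of beads given by a Poisson point process of intensity
$1_{[0,T]}\,dt\times\Md_2(\gamma^2-W)$, where $T\sim(1-2W/\gamma^2)^{-2}1_{T>0}\,dT$.

\begin{definition}\label{def:QT}
Let $W_1,W_2,W_3>0$ and $\beta_i=\beta(W_i)$. Sample a core $(\bbH,\phi,\infty,0,1)$ with
\[
\phi\sim\prod_{i:\,\beta_i\neq Q^-}(Q-\beta_i)^{-1}\,\LF^{\beta_1,\beta_2,\beta_3}.
\]
For each $i$ with $W_i<\frac{\gamma^2}2$, attach at the $i$th marked point an independent arm sampled
from $(1-2W_i/\gamma^2)\Md_2(W_i)$. The law of the resulting surface is $\QT(W_1,W_2,W_3)$.
\end{definition}

In~\cite{ASY22} the core is embedded in $\cS$. The position of the third point on $\partial\cS$ only
affects a constant depending on $W_1,W_2$, which is irrelevant to Theorem~\ref{thm:main}.

The conformal welding of a disk to a disk or triangle exists and is unique almost everywhere, by local
absolute continuity with respect to quantum wedges~\cite[Theorem 1.2]{DMS21}. This is implicit in the
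statement of Theorem~\ref{thm:main}. By uniqueness, the conformal structure of the welded surface
depends on the fields only through the length measures on the glued arcs. Uniqueness also shows that
weldings along different arcs can be performed in either order.

We will need to discard pieces of infinite mass. By $\sigma$-finiteness and scaling, there is a function
$w\ge0$ with $\Md_2(W;\ell)[w]=1$ for every $\ell$. Weighting $\Wd_{ij}^W\cN$ by the value of $w$ on the
disk, and then forgetting the disk, gives back $\cN$. We call this \emph{integrating out} the disk. An
independent arm or curve is integrated out in the same way.

\begin{theorem}[{\cite[Theorem 2.2]{AHS23}}]\label{thm:disks}
For $W,V>0$, a sample from $\Md_2(W+V)$ decorated by an independent $\SLE_\kappa(W-2;V-2)$ in each bead
has, up to a constant in $(0,\infty)$, the law of the welding of a pair sampled from
$\int_0^\infty\Md_2(W;\ell)\times\Md_2(V;\ell)\,d\ell$. The same holds after disintegrating over the
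outer boundary lengths.
\end{theorem}

Let $\Md_{2,\bullet}(V)$ be obtained from $\Md_2(V)$ by sampling a third point from the unnormalized
length measure on the right boundary arc.

\begin{lemma}\label{lem:typical}
For every $V>0$ we have $\Md_{2,\bullet}(V)\propto\QT(V,V,2)$.
\end{lemma}

\begin{proof}
For $V>\frac{\gamma^2}2$ this is~\cite[Proposition 2.18]{AHS24}. For $V<\frac{\gamma^2}2$ it follows
from~\cite[Proposition 4.4]{AHS23}, which identifies $\Md_{2,\bullet}(V)$ up to a constant with the
concatenation of $\Md_2(V)\times\Md_{2,\bullet}(\gamma^2-V)\times\Md_2(V)$.

Let $V=\frac{\gamma^2}2$. Then $R_t=-Y_{-t}$ and $-Y_t$, $t\ge0$, are three-dimensional Bessel processes.
Translate the field by $T\sim\mathrm{Leb}_\bbR$, and write its average on $\{\pm t\}\times(0,\pi)$ as
$\mathbf c'+X^\pm_t$ with $X_0^\pm=0$. The constant $\mathbf c'$ is independent of $X^\pm$, and its law
is a multiple of Lebesgue measure. Let $L_a$ be the last time at which $R$ equals $a$. We use two
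classical facts~\cite[Section VII.4]{RY99}. First, the Green function of $R$ from $0$ is $a\,da$, and
\[
\int_0^\infty\bbE[F(R|_{[0,T]})]\,dT=\int_0^\infty\bbE[F(R|_{[0,L_a]})]\,a\,da .
\]
Second, the time reversal of $R|_{[0,L_a]}$ is a Brownian motion from $a$ stopped at $0$. By these
facts, the Markov property of $R$ at time $T$, and (W1), the law of $(X^+,X^-)$ on $\{T>0\}$ is
$\iint_{a'<a}P_a\times P_{a'}\,da\,da'$. Adding the symmetric contribution of $\{T<0\}$ gives
$M^{Q^-}\times M^{Q^-}$.

The Liouville field on $\cS$ with insertions $Q$ at $\pm\infty$ is a free boundary GFF plus a
Lebesgue-distributed constant. By Lemma~\ref{lem:tower} in each half of the strip, our translated field
is therefore, up to a constant factor, the Liouville field with insertions $Q^-$ at $\pm\infty$. Now
sample a point from $\nu_\phi|_{[0,1]}$. Integrating over $T$ shows that the marked surface has law
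$\Md_{2,\bullet}(V)$. In the Liouville description, the point is uniform in $[0,1]$ and carries the
insertion $\gamma=\beta(2)$. By translation invariance this gives a multiple of $\QT(V,V,2)$.
\end{proof}

\subsection{A characterization by resampling}\label{subsec:unique}

\begin{lemma}\label{lem:unique}
Let $\beta_1,\beta_2,\beta_3\in\bbR$, and let $B_1,B_2,B_3$ be patches at $\infty,0,1$ that cover the
Riemann sphere. If a nonzero $\sigma$-finite measure $\cL$ is invariant under
$K_i=K_{B_i}^{\beta_i,\beta_i}$ for $i=1,2,3$, then $\cL\propto\LF^{\beta_1,\beta_2,\beta_3}$.
\end{lemma}

\begin{proof}
Write $\LF=\LF^{\beta_1,\beta_2,\beta_3}$ and $K=K_1K_2K_3$. Let $H_i$ be the linear map that replaces a
field inside $B_i$ by the harmonic extension of its trace. Then $K_i$ sends $\phi$ to $H_i\phi+g_i$,
where $g_i$ is an independent Gaussian field. The Cameron-Martin space of $g_i$ consists of the symmetric
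functions of finite Dirichlet energy that vanish off $B_i$.

Run the three steps from two fields $\phi,\phi'$, each typical for $\cL+\LF$, using the same $g_i$. The
outputs differ by the deterministic field $f=H_3H_2H_1(\phi-\phi')$. Now $H_1(\phi-\phi')$ is smooth in
$B_1$. A harmonic extension is smooth up to any boundary arc on which the data are smooth, so
$H_2H_1(\phi-\phi')$ is locally Lipschitz in $B_1\cup B_2$. This set contains the complement of $B_3$,
so $f$ has finite Dirichlet energy.

Use a smooth symmetric partition of unity to write $f=f_1+f_2+f_3$ with $f_i$ supported in $B_i$. Shift
$g_1,g_2,g_3$ by the Cameron-Martin functions
\[
f_1,\qquad f_2+(1-H_2)f_1,\qquad f_3+(1-H_3)(f_1+f_2).
\]
This shifts the output by exactly $f$. Hence $K(\phi,\cdot)$ and $K(\phi',\cdot)$ have the same null
sets. Since $\cL=\cL K$ and $\LF=\LF K$, these are also the null sets of $\cL$ and of $\LF$.

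Let $u=d\cL/d\LF$. Under $\LF$, the kernel $K_i$ is the conditional law given the field off $B_i$. So
$\cL K_i=\cL$ gives $u=K_iu$ almost everywhere, that is, $u$ is a function of the field off $B_i$. Thus
none of the three steps changes $u$. For almost every $\phi$ we get $u=u(\phi)$ almost everywhere for
$K(\phi,\cdot)$, and hence for $\LF$.
\end{proof}

\section{Imaginary geometry and a commutation relation}\label{sec:sle}

This section involves no LQG. Let $\sm^*(U;W_1,W_2,W_3)$ be the image of $\sm(U;W_1,W_3,W_2)$ under
$z\mapsto1-\bar z$. It is a measure on curves $\xi$ from $1$ to $\infty$, and it plays for side $13$ the
role that $\sm$ plays for side $12$. The map $\psi_\xi$ and the rule for drawing a curve from $\sm^*$
are defined by the same reflection. The region to the right of a curve $\eta$ from $0$ to $\infty$
consists of the core $D_\eta$ and possibly arms, so we can draw curves in it. The same applies to the
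region to the left of $\xi$. Our goal is the following.

\begin{proposition}\label{prop:commute}
For $U,W,W_1,W_2,W_3>0$, the following procedures give the same measure on pairs $(\eta,\xi)$.
\begin{enumerate}
\item Sample $\eta$ from $\sm(W;W_1+U,W_2,W_3+U)$. Then draw $\xi$ from $\sm^*(U;W_1,W_2,W_3)$ to the
right of $\eta$.
\item Sample $\xi$ from $\sm^*(U;W_1+W,W_2+W,W_3)$. Then draw $\eta$ from $\sm(W;W_1,W_2,W_3)$ to the
left of $\xi$.
\end{enumerate}
\end{proposition}

\subsection{Flow lines}\label{subsec:ig}

We use the following facts from~\cite[Theorems 1.1--1.3 and 1.5, Sections 6 and 7]{MS16}. Let
$\lambda=\pi/\sqrt\kappa$, and let $\mathfrak g$ be a GFF on $\bbH$ with piecewise constant boundary
values. The flow line of $\mathfrak g$ from $y\in\bbR$ to $\infty$ is an $\SLE_\kappa(\underline\rho)$
whose weights are read off as follows. The boundary value at $u$ is $\lambda(1+\Sigma)$ if $u>y$ and
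$-\lambda(1+\Sigma)$ if $u<y$, where $\Sigma$ is the total weight of the force points between $y$ and
$u$. The flow line is a continuous simple curve. It stops if it reaches its continuation threshold,
which happens when the force points colliding with the driving function on one side have total weight
at most $-2$. Otherwise it tends to $\infty$.

Let $y\le y'$ and $\theta>0$. The flow line of $\mathfrak g$ from $y$ stays to the left of the flow line
of $\mathfrak g-\lambda\theta$ from $y'$. Condition on one of the two curves, on the event that it
reaches $\infty$. Then the other curve is an $\SLE_\kappa(\underline\rho)$ in the complementary
components, with weights given by the same rule. Here the conditioned curve counts as a boundary arc on
which $\Sigma=\theta-2$.

\begin{lemma}\label{lem:nested}
For $U,W,W_1,W_2,W_3>0$, the following procedures give the same measure on pairs $(\eta',\eta)$.
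\begin{enumerate}
\item Sample $\eta$ from $\sm(U+W;W_1,W_2,W_3)$. Then let $\eta'$ be an independent
$\SLE_\kappa(U-2;W-2)$ in each component to the left of $\eta$.
\item Sample $\eta'$ from $\sm(U;W+W_1,W+W_2,W_3)$. Then draw $\eta$ from $\sm(W;W_1,W_2,W_3)$ to the
right of $\eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathfrak g$ the boundary values $-\lambda(U-1)$, $\lambda(W+W_2-1)$, $\lambda(W+W_1-1)$ on
$(-\infty,0)$, $(0,1)$, $(1,\infty)$. Without the derivative factors, both procedures describe the flow
lines from $0$ of $\mathfrak g$ and $\mathfrak g-\lambda W$. The three measures $\sm$ have the same
$\alpha$, so by the chain rule both procedures weight this law by $\psi_\eta'(1)^\alpha$.
\end{proof}

\subsection{Trading the conformal derivative for a force point}

Set $\sigma=W_1+2-W_2-W_3$ and $d(\rho)=\rho(\rho+4-\kappa)/4\kappa$. Then
$\alpha=d(W_3-2)-d(W_1-W_2)$. For $x\in(0,1)$ let
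\[
Z_{u,v}(x)=x^{\sigma(u-2)/2\kappa}(1-x)^{\sigma(v-2)/2\kappa}.
\]

\begin{lemma}\label{lem:trade}
Let $\bbP_x$ be the law of $\SLE_\kappa(W-2;W_2-2,\sigma,W_3-2)$ with force points $0^-;0^+,x,1$. On the
event $E=\{\eta\cap[x,1]=\emptyset\}$ we have
\begin{equation}\label{eq:trade}
\bbP_x(d\eta)=\psi_\eta'(x)^{d(\sigma)}\,\frac{Z_{W_2,W_3}(\psi_\eta(x))}{Z_{W_2+W,W_3}(x)}\;
\sm(W;W_1,W_2,W_3)(d\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bbP=\SLE_\kappa(W-2;W_2-2,W_1-W_2)$. We pass from $\bbP$ to $\bbP_x$ by moving weight $\sigma$
from the force point $1$ to $x$. On $E$, neither process reaches its continuation threshold. Let $g_t$ be
the Loewner maps, $Y_t$ the driving function and $V_t^\pm$ the force points started from $0^\pm$. Put
$\rho_-=W-2$, $\rho_+=W_2-2$ and
\begin{multline*}
N_t=g_t'(x)^{d(\sigma)}\,g_t'(1)^{\alpha}\,\big(g_t(1)-g_t(x)\big)^{\sigma(W_3-2)/2\kappa}\\
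\times\Big(\frac{g_t(x)-Y_t}{g_t(1)-Y_t}\Big)^{\sigma/\kappa}
\prod_{\pm}\Big(\frac{g_t(x)-V^\pm_t}{g_t(1)-V^\pm_t}\Big)^{\sigma\rho_\pm/2\kappa}.
\end{multline*}
This is the ratio of the martingales of~\cite{SW05} for the two sets of weights, and
$N_0=Z_{W_2+W,W_3}(x)$. Let $T\le\infty$ be the time at which $\eta$ hits $[x,\infty]$. By It\^o's
formula, under $\bbP$ and for $t<T$,
\[
dN_t=\frac{\sigma}{\sqrt\kappa}\Big(\frac1{Y_t-g_t(x)}-\frac1{Y_t-g_t(1)}\Big)N_t\,dB_t ,
\]
where $B$ is the standard Brownian motion driving $Y$. Let $T_n\uparrow T$ be the first time that $\eta$
is within spherical distance $1/n$ of $[x,\infty]$. Both $T_n$ and the coefficient above are bounded up
to time $T_n$. By Girsanov's theorem, $d\bbP_x/d\bbP=N_{T_n}/N_0$ for the curve stopped at $T_n$.

We compute the limit of $N_t$ as $t\uparrow T$ for a curve in $E$. Let
$\psi_t=(g_t-V_t^+)/(g_t(1)-V_t^+)$, and let $p$ be the last point of $[0,x)$ on $\eta$. Once $\eta$ has
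visited $p$, reflection across $(p,\infty)$ extends $\psi_t$ to a conformal map onto
$\bbC\setminus(-\infty,0]$ that fixes $1$. The domains of these maps decrease, and their kernel is the
double of $D_\eta$. By Carath\'eodory's theorem, $\psi_t\to\psi_\eta$ uniformly near $[x,1]$.

A Brownian motion from $1$ can reach the left side of $\eta([0,t])$, its mirror image or the negative
axis only if it leaves the double of $D_\eta$ through $\eta([t,T])$ or its mirror image. The probability
of this tends to $0$, so $\psi_t(\eta(t))\to-\infty$. Hence the ratio in $N_t$ that involves $Y_t$ tends
to $1$, and so does the ratio that involves $V_t^-\le Y_t$. In the other factors we substitute
$\psi_t$ for $g_t$. The powers of $g_t(1)-V_t^+$ cancel, because
$d(\sigma)+\alpha+\sigma(W_3-2)/2\kappa=0$. Thus
\[
\lim_{t\uparrow T}N_t=\psi_\eta'(1)^\alpha\,\psi_\eta'(x)^{d(\sigma)}\,Z_{W_2,W_3}(\psi_\eta(x))<\infty
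\qquad\text{on }E .
\]

The event $E$ is determined by $\eta|_{[0,T)}$. For this stopped curve, the part of $\bbP_x$ that is
singular to $\bbP$ is carried by $\{\limsup_n N_{T_n}=\infty\}$, which is disjoint from $E$. The
absolutely continuous part has density $\lim_n N_{T_n}/N_0$. This proves~\eqref{eq:trade} for the curve
up to time $T$. If $T<\infty$ on $E$, then all right force points have merged at time $T$, with total
weight $W_1-2$ under both laws. So the rest of the curve has the same conditional law under both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:commute}]
Fix $x\in(0,1)$. Give $\mathfrak g$ the boundary values
\[
-\lambda(W-1),\qquad\lambda(W_2-1),\qquad\lambda(W_2-1+\sigma),\qquad\lambda(W_1+U-1)
\]
on $(-\infty,0)$, $(0,x)$, $(x,1)$, $(1,\infty)$. Let $\eta$ be the flow line of $\mathfrak g$ from $0$,
and let $\xi$ be the flow line of $\mathfrak g-\lambda W_1$ from $1$. Section~\ref{subsec:ig} gives the
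following weights, listed on each side in order of distance from the starting point.
\[
\begin{array}{l|l|l}
&\text{left}&\text{right}\\\hline
\eta& W-2 & W_2-2,\ \sigma,\ W_3+U-2\\
\xi\text{ given }\eta& W_3-2,\ \sigma,\ W_2-2 & U-2\\\hline
\xi& W_3-2,\ \sigma,\ W_2+W-2 & U-2\\
\eta\text{ given }\xi& W-2 & W_2-2,\ \sigma,\ W_3-2
\end{array}
\]
We restrict to the event $E_x$ that $\eta$ avoids $[x,1]$ and $\xi$ avoids $[0,x]$. On $E_x$ both curves
reach $\infty$. The conditional rows of the table refer to the core of the complement of the
conditioned curve. In each later component, $\xi$ is an $\SLE_\kappa(W_1-2;U-2)$ and $\eta$ is an
$\SLE_\kappa(W-2;W_1-2)$, as in the rules for drawing curves.

The three triples of weights in the proposition have the same $\sigma$. So Lemma~\ref{lem:trade} or its
mirror image applies to every row of the table. Let $\psi=\psi_{\psi_\eta(\xi)}\circ\psi_\eta$. The
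first two rows show that, on $E_x$, the law of the flow lines has the following density with respect to
the first procedure:
\[
\psi'(x)^{d(\sigma)}\,\frac{Z_{W_2,W_3+U}(\psi_\eta(x))}{Z_{W_2+W,W_3+U}(x)}\cdot
\frac{Z_{W_2,W_3}(\psi(x))}{Z_{W_2,W_3+U}(\psi_\eta(x))}
=\psi'(x)^{d(\sigma)}\,\frac{Z_{W_2,W_3}(\psi(x))}{Z_{W_2+W,W_3+U}(x)} .
\]
The map $\psi$ uniformizes the component of $\bbH\setminus(\eta\cup\xi)$ adjacent to $x$ and sends its
three corners to $\infty,0,1$. Hence it also equals $\psi_{\psi_\xi(\eta)}\circ\psi_\xi$. The last two
rows therefore give the same density with respect to the second procedure, the factor that cancels now
being $Z_{W_2+W,W_3}(\psi_\xi(x))$. The density is positive and finite, so the two procedures agree on
$E_x$.

Under the first procedure, $\eta$ avoids $1$ and $\psi_\eta(\xi)$ avoids $0$, so $E_x$ holds for some
rational $x$. By symmetry this is also true under the second. Hence the two measures are equal.
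\end{proof}

\section{Conformal welding with two equal weights}\label{sec:equal}

In this section we show that $W_3$ can be changed freely, and we deduce the following.

\begin{proposition}\label{prop:equal}
If~\eqref{eq:main} holds for one value of $W_3$, then it holds for all $W_3>0$ with the same constant.
Moreover, Theorem~\ref{thm:main} holds when $W_1=W_2$.
\end{proposition}

Fix $W,W_1,W_2>0$, and let $\beta<Q$ or $\beta=Q^-$. Sample a triangle as in Definition~\ref{def:QT}
with $\beta_3=\beta$, but omit the arm and the factor $(Q-\beta_3)^{-1}$ at vertex $3$. Weld a disk of
weight $W$ to side $12$. Embed the bead of the welded surface that contains the core of the triangle as
$(\bbH,\phi,\eta)$, with the interface $\eta$ running from $0$ to $\infty$ and the third point at $1$.
Let $\omega$ record the other beads with their interfaces, and let $\cW_\beta$ be the law of
$(\phi,\eta,\omega)$. It is $\sigma$-finite, since $(\phi,\eta,\omega)$ determines the two welded
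pieces. For a patch $B$ at $1$, let $E_B=\{\eta\cap\overline B=\emptyset\}$.

\begin{lemma}\label{lem:change}
For all $\beta,\beta'$ as above and every patch $B$ at $1$,
\[
1_{E_B}\cW_{\beta'}=\psi_\eta'(1)^{\Delta_\beta-\Delta_{\beta'}}\,(1_{E_B}\cW_\beta)K_B^{\beta,\beta'},
\]
where the kernel acts on $\phi$.
\end{lemma}

\begin{proof}
By the composition rule for the kernels, it is enough to treat $\beta=0$. The field of the core of the
triangle is $\tilde\phi=\psi_\eta\bullet\phi$. The measure from which the disk is sampled depends on
$\tilde\phi$ only through $\nu_{\tilde\phi}|_{(-\infty,0)}$. This length measure, the disk and the arms
determine $(\eta,\omega)$.

Choose patches $B_n$ at $1$ that increase to $\bbC\setminus(-\infty,0]$. By Lemma~\ref{lem:LF} and the
previous paragraph, applying $K_{B_n}^{0,\beta'}$ to $\tilde\phi$ turns $\cW_0$ into $\cW_{\beta'}$,
while applying $K_{B_n}^{0,0}$ preserves $\cW_0$. Neither operation changes $(\eta,\omega)$. On $E_B$,
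the set $B'=\psi_\eta(B)$ is a patch at $1$, where $\psi_\eta$ is extended by reflection. It is
determined by the disk, the arms and $\tilde\phi$ off $B_n$, so we may treat it as fixed. On the event
$\overline{B'}\subset B_n$, Lemma~\ref{lem:tower} shows that applying $K_{B'}^{0,\beta'}$ to $\tilde\phi$
also turns $\cW_0$ into $\cW_{\beta'}$. Let $n\to\infty$ and use~\eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
The arm and the normalizing factor at vertex $3$ are common to both sides of~\eqref{eq:main}, so we may
remove them. What remains says that $c\,\cW_{\beta(W_3)}$ is the product of
$\LF^{\beta(W+W_1),\beta(W+W_2),\beta(W_3)}$, the measure $\sm(W;W_1,W_2,W_3)$, and a measure on $\omega$
that does not depend on $W_3$. Suppose this holds for one $W_3$. By Lemmas~\ref{lem:change}
and~\ref{lem:LF} and by~\eqref{eq:alpha}, it then holds on $E_B$ for every $W_3$. The events $E_B$
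exhaust the space as $B$ shrinks to $1$, which proves the first claim.

For the second claim, take $V=W_1=W_2$ in Theorem~\ref{thm:disks}. On both sides of that identity, sample
a point from the length measure on the right boundary arc. By Lemma~\ref{lem:typical} this
gives~\eqref{eq:main} for $W_3=2$, where $\alpha=0$. Now apply the first claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $W_1<W_2$ and $W\ge2$}\label{sec:restricted}

In this section we prove the first case with unequal weights. The assumption $W\ge2$ only serves to make
the welded disk simply connected.

\begin{proposition}\label{prop:restricted}
Theorem~\ref{thm:main} holds when $W_1<W_2$ and $W\ge2$.
\end{proposition}

We begin with the configuration described in Section~\ref{subsec:outline}.

\begin{lemma}\label{lem:glue}
Let $b,U,W>0$ with $\max(U,W)\ge2$, and let $a=b+U$. Up to a constant, a sample from
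$\Wd_{13}^U\Wd_{12}^W\,\QT(b,a,b)$ is obtained as follows. Sample a surface with a curve $\xi$ from
\begin{equation}\label{eq:glue}
\QT(a+W,a+W,a)\otimes\sm^*(U;b+W,a+W,b).
\end{equation}
Then draw $\eta$ from $\sm(W;b,a,b)$ to the left of $\xi$.
\end{lemma}

\begin{proof}
Weld the disk of weight $U$ first. By the mirror image of Proposition~\ref{prop:equal}, this gives a
multiple of $\QT(a,a,a)\otimes\sm^*(U;b,a,b)$. Next weld the disk of weight $W$. By
Proposition~\ref{prop:equal}, we get a multiple of $\QT(a+W,a+W,a)\otimes\sm(W;a,a,a)$, with $\xi$ drawn
from $\sm^*(U;b,a,b)$ to the right of $\eta$. In the core, this is the first procedure of
Proposition~\ref{prop:commute} for $(W_1,W_2,W_3)=(b,a,b)$, and we replace it by the second. Since
$a+W>2$, the only possible arm is at vertex $3$. In both descriptions it contains only $\xi$, which is an
independent $\SLE_\kappa(b-2;U-2)$ in each bead.
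\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restricted}]
Write $b=W_1$, $a=W_2$ and $U=a-b$. Let $\beta_1=\beta(b+W)$ and $\beta_2=\beta(a+W)$, which are real
numbers. We use the measures $\cW_\beta$ of Section~\ref{sec:equal}. Since $W\ge2$ there are no other
beads, so these are measures on pairs $(\phi,\eta)$. Write $\sm_\beta=\sm(W;b,a,W_3)$ when
$\beta=\beta(W_3)$. This is unambiguous by~\eqref{eq:alpha}.

\medskip\noindent\emph{Step 1. Adding a disk.}
Consider the configuration in Lemma~\ref{lem:glue}, and let $\Phi$ be the field of its core. The surface
to the left of $\xi$ is the welding of the triangle and the disk of weight $W$. Integrate out the disk of
weight $U$, and the third arm of the triangle if it has one. Then the pair
$(\psi_\xi\bullet\Phi,\psi_\xi(\eta))$ has law proportional to $\cW_{\beta(b)}$.

The pieces that we integrated out are functions of the sample from~\eqref{eq:glue}, and they do not
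depend on $\Phi$ inside the domain of $\psi_\xi$. The curve $\psi_\xi(\eta)$ is sampled from
$\sm_{\beta(b)}$ independently of that sample. Hence
\[
\cW_{\beta(b)}=\cL_{\beta(b)}\times\sm_{\beta(b)}
\]
for some measure $\cL_{\beta(b)}$ on fields. Let $B_0$ be any patch at $0$. Given $\xi$, the set
$\psi_\xi^{-1}(B_0)$ is a patch at $0$. Resampling $\Phi$ there with insertion $\beta_2$ preserves its law
by Lemma~\ref{lem:LF}, and does not change the pieces that we integrated out. By~\eqref{eq:cov},
$\cL_{\beta(b)}$ is invariant under $K_{B_0}^{\beta_2,\beta_2}$.

\medskip\noindent\emph{Step 2. Changing the third insertion.}
Let $B$ be a patch at $1$ for which $E_B$ has positive measure. By Lemma~\ref{lem:change}
and~\eqref{eq:alpha}, $\cW_\beta$ agrees on $E_B$ with
$(\cL_{\beta(b)}K_B^{\beta(b),\beta})\times\sm_\beta$. Comparing nested patches shows that the first
factor does not depend on $B$, and we call it $\cL_\beta$. Shrinking $B$, and using the composition rule
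for the kernels, we get for all $\beta,\beta'$ and all such $B$
\begin{equation}\label{eq:product}
\cW_\beta=\cL_\beta\times\sm_\beta,\qquad \cL_{\beta'}=\cL_\beta K_B^{\beta,\beta'} .
\end{equation}
The measure $\cL_\beta$ is nonzero and $\sigma$-finite because $\cW_\beta$ is. Moreover, if one
$\cL_\beta$ is invariant under resampling in a given patch at $0$ or $\infty$, then all of them are.
Indeed, for small $B$ that resampling commutes with $K_B^{\beta,\beta'}$.

\medskip\noindent\emph{Step 3. Cutting out a disk.}
Side $23$ of $\QT(b,a,a)$ has equal weights at its ends. By Proposition~\ref{prop:equal}, we can draw an
independent curve $\zeta$ between vertices $2$ and $3$ of this triangle so that the decorated surface has
law proportional to $\Wd_{23}^U\QT(b,b,b)$. Welding a disk of weight $W$ to side $12$ then gives a
multiple of
\begin{equation}\label{eq:cut}
\Wd_{12}^W\Wd_{23}^U\,\QT(b,b,b)\ \propto\
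\Wd_{23}^U\big(\QT(b+W,b+W,b)\otimes\sm(W;b,b,b)\big).
\end{equation}
Here we exchanged the two weldings and used Proposition~\ref{prop:equal} again. Embed the core of this
surface in $(\bbH,\infty,0,1)$, with field $\phi$.

On the one hand, $\zeta$ is drawn in the components to the right of $\eta$ and in the third arm, without
reference to $\phi$. So by~\eqref{eq:product}, the joint law of $\phi$ and all the other data is
$\cL_{\beta(a)}\times\mathsf n$ for a $\sigma$-finite measure $\mathsf n$. On the other hand, the right
side of~\eqref{eq:cut} is the welding of a disk and a triangle along $\zeta$, where the triangle carries
an independent curve. The vertex opposite to $\zeta$ is at $\infty$ and has insertion $\beta_1$. Apply
Lemma~\ref{lem:change} to this welding, with the vertices relabeled and $\beta=\beta'=\beta_1$. It shows
that for a patch $B_\infty$ at $\infty$, the joint law restricted to
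$\{\zeta\cap\overline{B_\infty}=\emptyset\}$ is invariant under resampling $\phi$ in $B_\infty$. Hence
$\cL_{\beta(a)}$ is invariant under $K_{B_\infty}^{\beta_1,\beta_1}$ whenever this event has positive
$\mathsf n$-measure.

\medskip\noindent\emph{Step 4. Identifying the field.}
In Step 3, the boundary of the core of the triangle with weights $(b,b,b)$ meets $[1,\infty]$ in an
interval $[s,t]$ with $s<t$. The curve $\zeta$ meets $[1,\infty]$ only within $[1,s]$, and $\eta$ meets it
only within $[t,\infty]$. So there is a rational $y>1$ such that, with positive $\mathsf n$-measure,
$\eta$ avoids $[1,y]$ and $\zeta$ avoids $[y,\infty]$. The curves are closed sets. Hence there are
deterministic patches $B_1\supset[1,y]$ at $1$ and $B_\infty\supset[y,\infty]$ at $\infty$ such that, with
positive measure, $\eta$ avoids $\overline{B_1}$ and $\zeta$ avoids $\overline{B_\infty}$. Let $B_0$ be
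the complement of a thin closed neighborhood of $[1,\infty]$, chosen to be a patch at $0$ such that the
three patches cover the sphere.

By Steps 1--3, the measure $\cL_\gamma$ is invariant under resampling in $B_\infty$, $B_0$ and $B_1$ with
insertions $\beta_1$, $\beta_2$ and $\gamma$. For $B_1$ this is~\eqref{eq:product} with
$\beta=\beta'=\gamma$. Lemma~\ref{lem:unique} gives $\cL_\gamma\propto\LF^{\beta_1,\beta_2,\gamma}$.
Together with~\eqref{eq:product}, this is~\eqref{eq:main} for $W_3=2$. Proposition~\ref{prop:equal}
extends it to all $W_3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for all weights}\label{sec:full}

In this section we remove the two restrictions in Proposition~\ref{prop:restricted}. Each is removed by
cancelling a common factor from a welding identity.

\begin{lemma}\label{lem:smallW}
Fix $\delta\in\bbR$. If Theorem~\ref{thm:main} holds whenever $W_1-W_2=\delta$ and $W\ge2$, then it holds
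whenever $W_1-W_2=\delta$.
\end{lemma}

\begin{proof}
Consider $\Wd_{12}^2\Wd_{12}^W\,\QT(W_1,W_2,W_3)$. Weld the two disks to each other by
Theorem~\ref{thm:disks}, and then use the hypothesis for a disk of weight $W+2$. We get a multiple of
$\QT(W_1+W+2,W_2+W+2,W_3)$, decorated by curves as in the first procedure of Lemma~\ref{lem:nested} with
$U=2$. Pass to the second procedure, and use the hypothesis for a disk of weight $2$. This gives
\[
\Wd_{12}^2\Wd_{12}^W\,\QT(W_1,W_2,W_3)\propto
\Wd_{12}^2\big(\QT(W+W_1,W+W_2,W_3)\otimes\sm(W;W_1,W_2,W_3)\big),
\]
with a constant that does not depend on $W_3$. Now integrate out the disk of weight $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $W_1=W_2$ is Proposition~\ref{prop:equal}. The case $W_1<W_2$ follows from
Proposition~\ref{prop:restricted} and Lemma~\ref{lem:smallW}.

For the last case, let $b,\delta>0$, $U\ge2$ and $a=b+U$. Since $b<a$, the previous case gives
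\[
\Wd_{13}^U\Wd_{12}^\delta\,\QT(b,a,b)\propto
\Wd_{13}^U\big(\QT(b+\delta,a+\delta,b)\otimes\sm(\delta;b,a,b)\big).
\]
Lemma~\ref{lem:glue} with $W=\delta$ gives another description of the left side. In both descriptions
$\eta$ is drawn from $\sm(\delta;b,a,b)$ in the surface to the left of $\xi$. Integrating out $\eta$, we
obtain
\[
\QT(a+\delta,a+\delta,a)\otimes\sm^*(U;b+\delta,a+\delta,b)\propto\Wd_{13}^U\,\QT(b+\delta,a+\delta,b).
\]
The mirror image of this identity is~\eqref{eq:main} for $(W,W_1,W_2,W_3)=(U,b+\delta,b,a+\delta)$. By
Proposition~\ref{prop:equal}, the theorem therefore holds whenever $W_1>W_2$ and $W\ge2$.
Lemma~\ref{lem:smallW} removes the condition $W\ge2$.
\end{proof}

\begin{remark}
The reversibility result~\cite[Theorem 1.5]{ASY22}, an input to the original proof, is now a
consequence. Compare~\eqref{eq:main} for $(W_1,W_2)$ and for $(W_2,W_1)$. This shows that time reversal
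followed by $z\mapsto1/\bar z$ takes $\sm(W;W_1,W_2,W_3)$ to a multiple of $\sm(W;W_2,W_1,W_3)$. The
operation preserves $\psi_\eta'(1)$. So it takes $\SLE_\kappa(\rho_-;\rho_+,\rho_1)$ to a multiple of
$\SLE_\kappa(\rho_-;\rho_++\rho_1,-\rho_1)$ weighted by $\psi_\eta'(1)$ to the power
$d(\rho_1)-d(-\rho_1)=\rho_1(4-\kappa)/2\kappa$.
\end{remark}

\end{document}
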